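\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assump}{Assumption}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\tran}{\mathsf{T}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\what}{\widehat}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Inference for Noisy Matrix Completion under\\ Unknown and Adaptive Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
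We show that confidence intervals for linear forms of a low-rank matrix can be constructed without knowing, estimating or modelling the rule that chose the observed entries. The rule may depend on the matrix and on all earlier observations. It need only give each entry probability at least $\eps_t/(d_1d_2)$ at time $t$. We construct a polynomial-time estimator that is asymptotically normal for sparse and dense linear forms alike. Its variance is the efficient variance for $\sum_t\eps_t$ uniformly sampled entries, and no procedure can guarantee a smaller one. For bounded rank, incoherence and condition number, the required sample size and signal strength are optimal up to logarithmic factors. The main device is a debiasing iteration that visits the data backwards in time with random complex weights. Its error is a martingale under every admissible sampling rule.
\end{abstract}

\section{Introduction}
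In noisy matrix completion one observes
\begin{equation}\label{model}
Y_t=\langle M,X_t\rangle+\xi_t,\qquad t=1,\dots,n.
\end{equation}
Here $M\in\RR^{d_1\times d_2}$ has rank $r$, the matrix $X_t=e_{i_t}e_{j_t}^\tran$ marks the entry examined at time $t$, $\langle A,B\rangle=\tr(A^\tran B)$, and $\xi_t$ is noise. We take $d_1\ge d_2$ and have in mind samples far smaller than $d_1d_2$. When entries are drawn uniformly at random, estimation of $M$ is well understood \cite{CR,KMO,KLT}. For such designs, Chen, Fan, Ma and Yan \cite{CFMY} obtained confidence intervals for entries. Xia and Yuan \cite{XY} obtained them for linear forms $m_T=\langle M,T\rangle$ that are sufficiently sparse or well aligned with $M$; see also \cite{MDXY}.

The design is the weak point of this theory. Users examine items they expect to like, so the design depends on $M$. Platforms promote items that were rated well, so it depends on past noise. The analyst seldom knows either effect. Indeed, Xia and Yuan name uneven sampling as one possible reason why a modified debiasing step worked better on their rating data.

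Later work relaxes uniformity in specific ways. Sampling probabilities may vary along one index and be estimated \cite{CHLZ,CKL}, and efficiency has been studied for independent non-uniform draws \cite{LSS}. Patterns that depend on $M$ are allowed in \cite{ADSS,CY}, provided that they contain suitable observed blocks and do not react to the noise. For adaptively collected data, Duan, Li and Xia \cite{DLX} obtain normal limits by weighting with the known propensities of an $\eps$-greedy policy, as is common in adaptive experiments \cite{Hadad}. Methods that avoid propensities exist for linear regression \cite{DMST,KDLMW}, where adaptivity is known to invalidate the usual normal limit of least squares \cite{LW}. Finally, the semi-random literature \cite{CG,KLLST} lets an adversary add observations to a uniform sample, but it concerns recovery rather than inference. We know of no distributional result for matrix completion that allows the sampling rule to be both unknown and adaptive.

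This paper provides one. Let $\calF_{t-1}$ denote everything that has happened before time $t$. Our only condition on the design is that, for known numbers $\eps_t\in[0,1]$,
\begin{equation}\label{floor}
\PP(X_t=e_ie_j^\tran\mid\calF_{t-1})\ge\frac{\eps_t}{d_1d_2}\qquad\text{for all }i,j,t.
\end{equation}
One may picture observation $t$ as uniform with probability $\eps_t$, and otherwise chosen by an adversary who knows $M$ and the whole past. The analyst is not told which case occurred. Put $n_*=\sum_t\eps_t$, let $U,V$ hold the singular vectors of $M$, and let
\[
s_T^2=\|U^\tran T\|_\F^2+\|TV\|_\F^2-\|U^\tran TV\|_\F^2 .
\]
We construct an estimator $\what m_T$ such that
\begin{equation}\label{clt}
\frac{\what m_T-m_T}{\sigma s_T\sqrt{d_1d_2/n_*}}\overset{\rm d}{\longrightarrow}\mathcal N(0,1)
\end{equation}
under every rule that satisfies \eqref{floor}, where $\sigma^2$ is the noise variance. The limit persists when the denominator is estimated.

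Three features of this result deserve mention. First, the variance is the one that would be available if the analyst were told which observations were uniform, and we show that it cannot be improved in the worst case. Second, little data is needed. For bounded rank, incoherence and condition number, it suffices that $n_*/d_1$ and $\lambda_r/(\sigma\sqrt{d_1^2d_2/n_*})$ exceed a power of a logarithm, where $\lambda_r$ is the smallest nonzero singular value. Up to logarithms, these conditions are already needed to estimate $U$ under uniform sampling. The aspect ratio factor in \cite{XY}, whose necessity was left open there, does not appear. Third, $T$ need not be sparse. For example, the value of a recommendation rule can be estimated at the rate $n_*^{-1/2}$, although each user is seen only a polylogarithmic number of times.

The difficulty is that inverse propensity weighting, which makes the debiasing step of \cite{XY} unbiased, is unavailable. Most entries are never seen, so their probabilities cannot be estimated. One can instead choose weights that balance the factors of a pilot estimate. The sampling rule can then still favour entries where the pilot errs, and this bias can be far larger than the standard error of a dense form. We therefore correct each batch of data using an estimate built from \emph{later} data, whose noise the rule could not have seen. Repeating this gives a contraction that runs backwards in time. Random complex weights remove the bias caused by its nonlinearity.

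The ingredients have precedents. Our online selection of observations is the hyperbolic cosine method of \cite{WX,Z}, used for thinning as in \cite{DFGR}. Step 2 below is a form of residual balancing \cite{AIW}. Backward composition of random maps is classical \cite{DF}. For linear models, time reversal is known to produce martingale errors \cite{KNJN}, and it is closely related to the decorrelating weights of \cite{DMST}. The use of complex randomization to remove nonlinear bias goes back to Stefanski \cite{S}, for Gaussian errors of known variance. What is new is an exact martingale for a nonlinear iteration under adaptive sampling, together with a dimension-free bound on its fluctuations (Lemma~\ref{lem:mart}).

The result has limits. The choice of $X_t$ may not depend on the current noise $\xi_t$. The rank and the floors $\eps_t$ must be supplied. The powers of the rank, incoherence, condition number and logarithms are not optimized. Efficiency is over the worst admissible rule, and a particular benign rule may permit shorter intervals. We report no numerical experiments.

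Section~\ref{sec:method} describes the estimator and Section~\ref{sec:normal} gives its distribution. Section~\ref{sec:inf} treats confidence intervals and optimality, and Section~\ref{sec:init} supplies the initial estimate. Proofs are in Section~\ref{sec:proofs} and the appendices.

\section{Estimating Linear Forms}\label{sec:method}
The inputs are $r$, an incoherence bound $\mu$, the floors $\eps_t$, and an integer $L$ of logarithmic size. Write $N=d_1d_2$. We use $\|\cdot\|$ for the operator or Euclidean norm, $\|\cdot\|_{2,\max}$ for the largest row norm, and $\|\cdot\|_{\max}$ for the largest entry in absolute value. Transposes and $\langle\cdot,\cdot\rangle$ never involve complex conjugation.

A \emph{block} is an interval $I$ of times, and its \emph{mass} is $m_I=\sum_{t\in I}\eps_t$. A \emph{short} block has mass between $n_*/L^4$ and $n_*/L^4+1$. We cut $1+L(L+1)$ short blocks from the start of the data and $2L$ from the end. What remains is the main block $I_0$. Under our assumptions its mass satisfies $m_0\ge(1-4/L^2)n_*$.

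Matrices are represented through two sketches, as in \cite{CW}. Given $P\in\RR^{d_1\times r}$ and $Q\in\RR^{d_2\times r}$, with rows $p_i$ and $q_j$, set
\[
\calS(Z)=(ZQ,\,Z^\tran P),\qquad \calR(A,B)=A(P^\tran A)^{-1}B^\tran .
\]
If $P^\tran MQ$ is invertible, then $\theta^*=(A^*,B^*):=\calS(M)$ satisfies $\calR(\theta^*)=M$. For a possibly complex pair $\theta=(A,B)$, define
\[
\|\theta\|_\F^2=\|A\|_\F^2+\|B\|_\F^2,\qquad
\|\theta\|_\infty=\max\{\sqrt{d_1}\|A\|_{2,\max},\sqrt{d_2}\|B\|_{2,\max}\}.
\]
Then $\|\theta\|_\F\le\sqrt2\|\theta\|_\infty$ and $\|\theta\|_\infty\le\sqrt{d_1}\|\theta\|_\F$. The procedure has four steps.

\begin{itemize}
\item \emph{Step 1 (Initialization).} From the early blocks compute $P$, $Q$, a radius $\rho$ and a real pilot $\what\theta=(\what A,\what B)$, as in Section~\ref{sec:init}. Let $\what U,\what V$ be orthonormal bases of the column spaces of $\what A,\what B$, and put
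\[
H=T-(I-\what U\what U^\tran)T(I-\what V\what V^\tran).
\]
\item \emph{Step 2 (Balancing).} Thin the main block, obtaining $\chi_t\in\{0,1\}$. For $t\in I_0$ put $v_t=(N/m_0)\chi_tH_{i_tj_t}$.
\item \emph{Step 3 (Reverse debiasing).} Run one reverse pass on the first $L$ of the final blocks and another on the last $L$, both with pilot $\what\theta$. Call the outputs $(A',B')$ and $(A'',B'')$, and put $\check M=\operatorname{Re}\calR(A',B'')$.
\item \emph{Step 4 (Plug-in).} Return
\[
\what m_T=\langle\check M,T\rangle+\sum_{t\in I_0}v_t\,(Y_t-\langle\check M,X_t\rangle).
\]
\end{itemize}
If a required inverse does not exist, we return zero. It remains to define thinning and reverse passes.

\paragraph{Thinning.} A \emph{feature} for a block $I$ is a real matrix-valued function $\phi(i,j)$ chosen before $I$ begins. Vectors and scalars count as matrices. A bar denotes the average over all $N$ entries. Put
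\[
s(\phi)=\max\Big\{\max_{i,j}\|\phi(i,j)\|,\ \big(m_I\|\overline{\phi\phi^\tran}\|\big)^{1/2},\ \big(m_I\|\overline{\phi^\tran\phi}\|\big)^{1/2}\Big\}.
\]
Given a list of features, omit those that vanish identically and let $\Gamma(i,j)$ be block diagonal with blocks $s(\phi)^{-1}\left(\begin{smallmatrix}0&\phi\\ \phi^\tran&0\end{smallmatrix}\right)$. Starting from the zero matrix, update
\begin{equation}\label{thin}
D_t=D_{t-1}+\chi_t\Gamma(i_t,j_t)-\eps_t\overline\Gamma ,
\end{equation}
where $\chi_t\in\{0,1\}$ minimizes $\tr\cosh D_t$, with ties resolved as $\chi_t=0$. Observation $t$ is \emph{retained} if $\chi_t=1$. The decision uses $X_t$ but not $Y_t$.

Every list contains the features $e_ie_j^\tran$, $e_ie_i^\tran$ and $e_je_j^\tran$. In the main block we add
\begin{equation}\label{mainfeat}
H_{ij}^2,\qquad H_{ij}\operatorname{vec}(e_ie_j^\tran\what V),\qquad H_{ij}\operatorname{vec}(\what U^\tran e_ie_j^\tran).
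\end{equation}

\paragraph{Reverse passes.} A pass uses $L$ consecutive short blocks $I_1,\dots,I_L$, in chronological order, and a real pilot $\what\theta$ with rows $\what a_i,\what b_j$. Each block is thinned with the additional features
\[
\mathbf 1\{i=i'\}\,\what b_jq_j^\tran\quad(i'\le d_1),\qquad \mathbf 1\{j=j'\}\,\what a_ip_i^\tran\quad(j'\le d_2).
\]
Independently of all the data, draw i.i.d.\ weights $w_t=4e^{\mathrm i\varphi_t}$, where $\varphi_t$ has density $(1+\frac12\cos\varphi)/(2\pi)$ on $[0,2\pi]$. They satisfy
\begin{equation}\label{moments}
\EE w_t=1,\qquad \EE w_t^k=0\quad(k\ge2).
\end{equation}
Block $I_l$ defines the debiasing map
\[
\Psi_l(\theta)=\calS\Big(\calR(\theta)+\frac N{m_{I_l}}\sum_{t\in I_l}\chi_tw_t\big(Y_t-\langle\calR(\theta),X_t\rangle\big)X_t\Big).
\]
Let $\Pi$ be the Euclidean projection onto $\calK=\{\theta:\|\theta\|_\infty\le\rho\}$, which shrinks long rows. The pass computes
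\[
x_{L+1}=\what\theta,\qquad x_l=\Pi\Psi_l(x_{l+1})\quad(l=L,\dots,1),
\]
and outputs $x_1$. Thus the latest block is applied first and the earliest block last.

All steps consist of polynomially many standard operations on matrices of dimension $O(rd_1)$.

\section{Asymptotic Normality of $\what m_T$}\label{sec:normal}
\subsection{General results}
The matrices $M$ and $T$ are nonrandom. The data are adapted to a filtration $(\calF_t)$, which may also carry unobserved variables.

\begin{assump}\label{a1}
Condition \eqref{floor} holds with nonrandom $\eps_t$.
\end{assump}
\begin{assump}\label{a2}
Given $(\calF_{t-1},X_t)$, the noise has mean zero and satisfies $\EE e^{s\xi_t}\le e^{s^2\sigma^2}$ for all $s\in\RR$, where $\sigma>0$.
\end{assump}
\begin{assump}\label{a3}
The matrix $M$ has rank $r$ and singular values $\lambda_1\ge\dots\ge\lambda_r>0$, with $\lambda_1\le\kappa\lambda_r$. Its singular vectors satisfy $\|U\|_{2,\max}\le\mu\sqrt{r/d_1}$ and $\|V\|_{2,\max}\le\mu\sqrt{r/d_2}$. The integer $L\ge4$ is at least $2\log\max\{n,\lambda_1/\sigma\}$.
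\end{assump}

Let $\calP(Z)=Z-(I-UU^\tran)Z(I-VV^\tran)$ be the projection onto the tangent space at $M$, so that $s_T=\|\calP(T)\|_\F$. Define
\[
\tau=\sigma\sqrt{\frac{d_1d_2}{n_*}},\qquad
\delta=\max\Big\{\sqrt{\frac{d_1}{n_*}},\ \frac{\tau\sqrt{d_1}}{\lambda_r}\Big\},\qquad
\omega=\mu\kappa rL .
\]

\begin{theorem}\label{thm:main}
There are absolute constants $C_0>C_1>0$ with the following property. Suppose that Assumptions \ref{a1}--\ref{a3} hold and $\omega^{C_0}\delta\le1$. For any $T\in\RR^{d_1\times d_2}$, put $\Delta_T=\omega^{C_1}(\delta s_T+\tau\|T\|_\F/\lambda_r)$. Then, with probability at least $1-e^{-L}$,
\begin{equation}\label{expansion}
\Big|\what m_T-m_T-\sum_{t\in I_0}v_t\xi_t\Big|\le\tau\Delta_T,\qquad
\Big|\Big(\frac{m_0}{N}\sum_{t\in I_0}v_t^2\Big)^{1/2}-s_T\Big|\le\Delta_T .
\end{equation}
If in addition $\EE(\xi_t^2\mid\calF_{t-1},X_t)=\sigma^2$ for all $t$, and
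\begin{equation}\label{cond}
\omega^{C_0}\Big(\delta+\frac{\tau\|T\|_\F}{\lambda_rs_T}\Big)\to0\qquad\text{as }d_1\to\infty,
\end{equation}
then \eqref{clt} holds.
\end{theorem}

The limit holds along arbitrary sequences of sampling rules, so it is uniform over them. The expansion \eqref{expansion} does not need a constant noise variance.

Some lower bound on $s_T$ is unavoidable in \eqref{clt}, since $s_T$ can vanish. The alignment assumption of \cite{XY} gives $s_T\ge\alpha_T\|T\|_\F\sqrt{r/d_1}$. For $\alpha_T\le1$, condition \eqref{cond} then follows from $\omega^{C_0}\delta/\alpha_T\to0$. The ratio $\|T\|_{\ell_1}/\|T\|_\F$, which must be controlled in \cite{XY}, plays no role.

\subsection{Specific examples}
In the first two examples, suppose that $\mu,\kappa,r$ are bounded and that all rows of $V$ have norm of order $d_2^{-1/2}$. Then \eqref{cond} reduces to $L^{C_0}\delta\to0$.

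\paragraph{Example 1: entries.} For $T=e_ie_j^\tran$, the variance in \eqref{clt} is asymptotic to
\[
\sigma^2\big(\|U^\tran e_i\|^2+\|V^\tran e_j\|^2\big)\frac{d_1d_2}{n_*}.
\]
This is the formula of \cite{CFMY,XY} with $n_*$ in place of $n$.

\paragraph{Example 2: the value of a rule.} If user $i$ is to be given item $j(i)$, the mean rating is $m_T$ with $T=d_1^{-1}\sum_ie_ie_{j(i)}^\tran$. Here $\|T\|_\F^2=1/d_1$ and $s_T^2\ge\|TV\|_\F^2\asymp1/N$. If no item is given to more than $O(d_1/d_2)$ users, then also $\|U^\tran T\|_\F^2=O(1/N)$. The standard error is then of order $\sigma/\sqrt{n_*}$.

\paragraph{Example 3: sampling rules.} Suppose that entries are drawn with probabilities proportional to unknown weights in $[c,1]$. The weights may depend on $M$, on time and on earlier ratings. Then \eqref{floor} holds with $\eps_t=c$. It also holds when users arrive uniformly and an unlogged recommender explores uniformly with probability $\eps_t$. Appendix~\ref{app:exempt} extends the result to data in which no entry is observed twice.

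\section{Inferences about Linear Forms}\label{sec:inf}
Let $\what M=\calR(\what\theta)$ and define
\[
\what\sigma^2=\frac1{|I_0|}\sum_{t\in I_0}(Y_t-\langle\what M,X_t\rangle)^2,\qquad
\what{\rm se}=\what\sigma\Big(\sum_{t\in I_0}v_t^2\Big)^{1/2}.
\]

\begin{theorem}\label{thm:ci}
Under the conditions for \eqref{clt} in Theorem~\ref{thm:main}, $\what{\rm se}/(\tau s_T)\to1$ in probability, and $(\what m_T-m_T)/\what{\rm se}\to\mathcal N(0,1)$ in distribution.
\end{theorem}

Let $\Phi$ be the standard normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$. The interval $\what m_T\pm z_{\alpha/2}\what{\rm se}$ has limiting coverage $1-\alpha$. The corresponding one-sided test has limiting power $\Phi(c-z_\alpha)$ when $m_T$ exceeds its null value by $(c+o(1))\tau s_T$. Both statements hold under every admissible sampling rule. No test can guarantee more.

\begin{theorem}\label{thm:lower}
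Suppose that Assumption~\ref{a3} and \eqref{cond} hold and that the noise is i.i.d.\ $\mathcal N(0,\sigma^2)$. Fix $c>0$ and $\alpha\in(0,1)$. There are rank-$r$ matrices $M'$, whose incoherence is at most $(1+o(1))\mu$ and whose singular values are asymptotic to those of $M$, such that
\[
\langle M'-M,T\rangle=(c+o(1))\tau s_T.
\]
There is also a sampling rule satisfying \eqref{floor} under which every test of level $\alpha+o(1)$ at $M$ has power at most $\Phi(c-z_\alpha)+o(1)$ at $M'$. This holds even if the test knows the rule.
\end{theorem}

\section{Initial Estimate}\label{sec:init}
The pilot must be built from the same adaptively sampled data. Thin the first short block $I$ and form
\[
\widetilde M=\frac N{m_I}\sum_{t\in I}\chi_tY_tX_t .
\]
Obtain $P$ and $Q$ from the top $r$ left and right singular vectors of $\widetilde M$ by projecting their rows onto the balls of radius $\mu\sqrt{r/d_1}$ and $\mu\sqrt{r/d_2}$, respectively. Put $\rho=8\mu\sqrt r\|\widetilde M\|$. These three objects stay fixed from now on.

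Start with the pilot $\Pi\calS(\widetilde M)$ and run $L+1$ reverse passes on the next $L(L+1)$ short blocks. The passes are run in chronological order, and the real part of each output is the pilot for the next pass. The real part of the last output is $\what\theta$.

\begin{theorem}\label{thm:init}
Suppose that Assumptions \ref{a1}--\ref{a3} hold and $\omega^{C_0}\delta\le1$. For any $T$, the following bounds hold with probability at least $1-e^{-2L}$, where $C$ is an absolute constant:
\begin{gather}
\|P\|,\|Q\|\le2,\qquad \lambda_r(P^\tran MQ)\ge\lambda_r/2,\qquad 2\|\theta^*\|_\infty\le\rho,\qquad 4\lambda_r\le\rho\le\omega^C\lambda_r,\label{frame}\\
\|\what\theta-\theta^*\|_\infty\le\omega^C\tau\sqrt{d_1},\qquad
\|T^\tran(\what A-A^*)\|_\F+\|T(\what B-B^*)\|_\F\le\omega^C\tau\|T\|_\F,\label{pilot}\\
\|\what M-M\|_{\max}\le\omega^C\sigma\sqrt{d_1/n_*}.\label{entry}
\end{gather}
\end{theorem}

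\section{Proofs}\label{sec:proofs}
Rescale so that $\lambda_r=1$. We write $a\lesssim b$ if $a\le\omega^Cb$ for an absolute constant $C$ that does not depend on $C_0$. By taking $C_0$ large, any quantity $\lesssim\sqrt\delta$ can be made smaller than any given constant. ``With high probability'' means with failure probability at most $e^{-cL}$, where the constant $c$ can be made as large as needed by increasing the exponents $C$. All union bounds are over $e^{O(L)}$ events. Each stage is analysed conditionally on the past, on the event that the earlier stages succeeded.

Every block has mass $m$ with $n_*\lesssim m\le n_*$. Since $\tau\ge\sigma/\sqrt n\ge e^{-3L/4}$, we have
\begin{equation}\label{scales}
d_1/m\lesssim\delta^2,\qquad \sigma^2N/m\lesssim\tau^2,\qquad \tau\sqrt{d_1}\le\delta,\qquad 3^{-L}\le\tau .
\end{equation}
Let $\calG_t$ be generated by $\calF_t$ and the weights $w_s$, $s\le t$. By independence, Assumptions \ref{a1} and \ref{a2} hold for $(\calG_t)$ as well. With $b=C\sigma\sqrt L$, let $\bar\xi_t$ be $\xi_t\mathbf 1\{|\xi_t|\le b\}$ minus its conditional mean given $(\calF_{t-1},X_t)$. Then $|\bar\xi_t|\le2b$, and the sub-Gaussian tail bound gives, with high probability,
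\begin{equation}\label{trunc}
\max_t|\xi_t-\bar\xi_t|\le\tau/(32N).
\end{equation}

We use three standard results.
\begin{itemize}
\item \emph{Matrix Freedman inequality} \cite{Tropp}. Let $G_t$ be $p\times q$ martingale differences with $\|G_t\|\le a$. The probability that $\|\sum G_t\|\ge x$, while $\sum\EE_{t-1}G_tG_t^\tran$ and $\sum\EE_{t-1}G_t^\tran G_t$ both have norm at most $v$, is at most $(p+q)\exp\{-x^2/(2v+2ax/3)\}$.
\item \emph{Wedin's theorem} \cite{Wedin}. A perturbation of $M$ of norm $x<\lambda_r/2$ moves the projections onto its top $r$ singular spaces by $O(x/\lambda_r)$ in operator norm.
\item \emph{Martingale central limit theorem} \cite[Chapter 3]{HH}. The sums of a martingale difference array converge to $\mathcal N(0,1)$ if the conditional variances sum to $1+o_P(1)$ and the conditional Lindeberg condition holds.
\end{itemize}

\subsection{Analysis of a reverse pass}
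\subsubsection{Preliminary bounds}
The first lemma says that thinning does as well as rejection sampling with the true propensities. Its proof is in Appendix~\ref{app:thin}.

\begin{lemma}\label{lem:thin}
In any of our blocks, with high probability, every listed feature satisfies
\[
\Big\|\sum_{t\in I}\chi_t\phi(i_t,j_t)-m_I\bar\phi\Big\|\lesssim s(\phi).
\]
\end{lemma}

Write $m=m_I$, and let $J$ be the all-ones matrix. The features $e_ie_j^\tran$, $e_ie_i^\tran$ and $e_je_j^\tran$ have $s(\phi)$ equal to $\sqrt{m/d_2}$, $\sqrt{m/d_1}$ and $\sqrt{m/d_2}$. Hence, with high probability,
\begin{equation}\label{counts}
\text{each row is retained at most }2m/d_1\text{ times and each column at most }2m/d_2\text{ times},
\end{equation}
and
\begin{equation}\label{spec}
\Big\|\frac Nm\sum_{t\in I}\chi_tX_t-J\Big\|\lesssim\delta\sqrt N .
\end{equation}

For the rest of this subsection assume \eqref{frame}, and let $\what\theta\in\calK$ be the real pilot of a pass. Put
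\[
\calD=\{\theta:\|\theta\|_\infty\le2\rho,\ \|\theta-\theta^*\|_\F\le1/8\}.
\]
On $\calD$ we have $\|(P^\tran A)^{-1}\|\le4$, so $\calR$ is holomorphic near $\calD$. For block $I_l$, let
\[
E_l=\frac N{m_{I_l}}\sum_{t\in I_l}\chi_tw_tX_t-J,\qquad z_t=\frac N{m_{I_l}}\chi_t\calS(X_t).
\]
Call the block \emph{good} if it satisfies \eqref{counts} and
\begin{equation}\label{contract}
\big\|\calS\big(E_l\circ(\calR(\theta_1)-\calR(\theta_2))\big)\big\|_\F\le\tfrac18\|\theta_1-\theta_2\|_\F
\end{equation}
for all $\theta_1,\theta_2\in\calD$ with $\|\theta_2-\what\theta\|_\infty\le2\sqrt\delta$. Here $\circ$ is the entrywise product. Only one of the two points needs to be row-wise close to the pilot.

\begin{lemma}\label{lem:good}
Every block of the pass is good with high probability.
\end{lemma}
The proof is in Appendix~\ref{app:good}.

\subsubsection{The martingale}
Suppose that the pilot has a decomposition, determined before the pass,
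\begin{equation}\label{decomp}
\what\theta=\theta^*+u+e,\qquad \|u\|_\infty\le\sqrt\delta,\qquad\|e\|_\F\le\sqrt\delta .
\end{equation}
Put $\theta^\circ=\theta^*+e$ and $\calU=\{\theta:\|\theta-\theta^\circ\|_\infty\le\sqrt\delta\}$. Every point of $\calU$ lies in $\calD$ and is within $2\sqrt\delta$ of the pilot in $\|\cdot\|_\infty$. Direct substitution gives
\[
\Psi_l(\theta)=\theta^*-\calS\big(E_l\circ(\calR(\theta)-M)\big)+\sum_{t\in I_l}w_t\xi_tz_t .
\]
We compare these maps with the idealized maps
\[
\Psi_l^\circ(\theta)=\theta^\circ-\calS\big(E_l\circ(\calR(\theta)-\calR(\theta^\circ))\big)+\sum_{t\in I_l}w_t\bar\xi_tz_t .
\]
For a good block, $\Psi_l^\circ$ is holomorphic and $\frac18$-Lipschitz on $\calU$. Here and below, Lipschitz constants refer to $\|\cdot\|_\F$. Define $y_{L+1}=\theta^\circ$ and $y_l=\Psi_l^\circ(y_{l+1})$.

\begin{lemma}\label{lem:mart}
With high probability all $y_l$ are well defined and satisfy $\|y_l-\theta^\circ\|_\infty\lesssim\tau\sqrt{d_1}$. Let $f$ be a scalar function, determined before the pass, that is holomorphic near $\calU$ and $1$-Lipschitz on $\calU$. Then $|f(y_1)-f(\theta^\circ)|\lesssim\tau$ with high probability.
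\end{lemma}

\begin{proof}
\emph{Interpolation in time.} For $t\in I_l$, define
\[
y_l(t)=\theta^\circ+\sum_{s\in I_l,\,s\le t}w_s\bar\xi_sz_s,\qquad
y_k(t)=\Psi_k^\circ(y_{k+1}(t))\quad(k<l),\qquad y_k(t)=\theta^\circ\quad(k>l).
\]
Before the pass, set all $y_k(t)=\theta^\circ$. At the end of block $l$ we have $y_l(t)=\Psi_l^\circ(\theta^\circ)$, so the definitions agree across block boundaries. At the end of the pass, $y_k(t)=y_k$. The point of reversing time is that $\Psi_1^\circ,\dots,\Psi_{l-1}^\circ$ are already determined when block $l$ begins.

Call $t\in I_l$ \emph{safe} if the following conditions hold:
\begin{enumerate}
\item[(a)] the blocks $I_1,\dots,I_{l-1}$ are good;
\item[(b)] the observations retained in $I_l$ up to and including time $t$ obey the bounds in \eqref{counts};
\item[(c)] $\|y_k(t-1)-\theta^\circ\|_\infty\le\sqrt\delta/2$ for all $k$.
\end{enumerate}
Safety is determined by $(\calG_{t-1},X_t)$. From the first unsafe time onwards, freeze all $y_k(t)$ and replace $z_t$ by zero.

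We have $\|z_t\|_\F\lesssim N/(m\sqrt{d_2})$. By \eqref{scales}, every complex $a$ with $|a|\le5$ therefore satisfies
\begin{equation}\label{step}
\|a\bar\xi_tz_t\|_\F\lesssim\tau\delta,\qquad \sqrt{d_1}\,\|a\bar\xi_tz_t\|_\F\lesssim\delta^2 .
\end{equation}
At a safe time, add $a\bar\xi_tz_t$ to $y_l(t-1)$ and apply $\Psi_{l-1}^\circ,\dots,\Psi_1^\circ$ in turn. By induction, the Lipschitz property shows that each point of this chain moves by at most $\|a\bar\xi_tz_t\|_\F$ in Frobenius norm. By (c) and \eqref{step}, the whole chain stays in the interior of $\calU$.

Fix $k$, and for $l\ge k$ let $h_l(\theta)=f(\Psi_k^\circ(\cdots\Psi_{l-1}^\circ(\theta)))$, with $h_k=f$. We have shown that, at a safe time $t\in I_l$, the function $h_l$ is holomorphic near the disc $\{y_l(t-1)+a\bar\xi_tz_t:|a|\le5\}$. Its gradient there has norm at most one.

\emph{Martingale property.} Let $h$ be any function holomorphic near this disc, and write $y=y_l(t-1)$. Expanding in a power series and using \eqref{moments} gives
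\[
\EE_{w_t}h(y+w_t\bar\xi_tz_t)=h(y)+\bar\xi_t\langle\nabla h(y),z_t\rangle .
\]
The last term has mean zero given $(\calG_{t-1},X_t)$. Taking $h=h_l$ shows that $Z_t=f(y_k(t))$ is a martingale. Taking $h$ to be a partial derivative of $h_l$ shows that $g_t=\nabla h_l(y_l(t))$ is also a martingale within block $l$. If that block has no safe time before freezing, set $g_t=0$.

\emph{Variance.} At a safe time, let $\psi(a)=h_l(y+a\bar\xi_tz_t)-h_l(y)$. Then $Z_t-Z_{t-1}=\psi(w_t)$ and $\psi'(w_t)=\bar\xi_t\langle g_t,z_t\rangle$. Since $\psi(0)=0$, Parseval's identity shows that the uniform average of $|\psi|^2$ on the circle $|a|=4$ is at most $16$ times that of $|\psi'|^2$. The density of $w_t$ relative to the uniform law lies in $[1/2,3/2]$. Hence
\[
\EE_{w_t}|Z_t-Z_{t-1}|^2\le48(2b)^2\,\EE_{w_t}|\langle g_t,z_t\rangle|^2 .
\]
Let $g=(g_A,g_B)$ be the value of $g_t$ at the end of block $l$. Since $z_t$ is $\calG_t$-measurable, Jensen's inequality gives
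\[
|\langle g_t,z_t\rangle|^2\le\EE\big(|\langle g,z_t\rangle|^2\mid\calG_t\big).
\]
This replaces the moving gradient by a single one. Now $\langle g,\calS(e_ie_j^\tran)\rangle=e_i^\tran g_Aq_j+e_j^\tran g_Bp_i$. By (b), on every sample path,
\[
\sum_{t\in I_l}|\langle g,z_t\rangle|^2\le2\frac{N^2}{m^2}\Big(\frac{2m}{d_1}\frac{\mu^2r}{d_2}\|g_A\|_\F^2+\frac{2m}{d_2}\frac{\mu^2r}{d_1}\|g_B\|_\F^2\Big)\le\frac{4\mu^2rN}{m}.
\]
Sum over the $L$ blocks and use \eqref{scales} and \eqref{step}. We obtain a constant $a_0\lesssim\tau$ such that, for every time $s$,
\[
\EE\big(|Z_{\rm end}-Z_s|^2\mid\calG_s\big)\le a_0^2,\qquad |Z_s-Z_{s-1}|\le a_0 .
\]

\emph{Tails.} By Kolmogorov's maximal inequality, from any stopping time the martingale moves by more than $2a_0$ with conditional probability at most $1/4$. When it first does so, it has moved by at most $3a_0$. Iterating gives, for every integer $q\ge1$,
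\[
\PP\big(\max_t|Z_t-f(\theta^\circ)|>3qa_0\big)\le4^{-q}.
\]
Take $q$ to be a large multiple of $L$, and apply the bound to every coordinate function $f$ and every $k$. With high probability, $\|y_k(t)-\theta^\circ\|_\infty\lesssim\tau\sqrt{d_1}\le\delta$ for all $k$ and $t$, so (c) never fails. By Lemma~\ref{lem:good}, with high probability (a) and (b) never fail either. On these events the process is never frozen, and both claims follow.
\end{proof}

\subsubsection{The output of a pass}
\begin{proposition}\label{prop:pass}
Under \eqref{frame} and \eqref{decomp}, with high probability the output satisfies
\[
x_1=\theta^*+u'+e',\qquad \|u'\|_\infty\lesssim\tau\sqrt{d_1},\qquad\|e'\|_\F\le\|e\|_\F/3+3\tau .
\]
Suppose moreover that $e=0$, and that $f$ is determined before the pass, holomorphic near $\calD$ and $1$-Lipschitz on $\calD$. Then $|f(x_1)-f(\theta^*)|\lesssim\tau$ with high probability.
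\end{proposition}

\begin{proof}
Work on the events of \eqref{trunc} and Lemmas \ref{lem:good} and \ref{lem:mart}. The point $y_l-e=\theta^*+(y_l-\theta^\circ)$ lies in $\calK$. Put $\eta_l=\|x_l-y_l+e\|_\F$. Since $\Pi$ is nonexpansive, $\eta_l$ is at most the norm of
\begin{align*}
\Psi_l(x_{l+1})-y_l+e={}&-\calS\big(E_l\circ(\calR(x_{l+1})-\calR(y_{l+1}))\big)+\calS\big(E_l\circ(\calR(\theta^*)-\calR(\theta^\circ))\big)\\
&+\sum_{t\in I_l}w_t(\xi_t-\bar\xi_t)z_t .
\end{align*}
The last sum has norm at most $\tau$, by \eqref{trunc}, \eqref{counts} and $\|\calS(X_t)\|_\F\le\sqrt8$. If $x_{l+1}\in\calD$, two applications of \eqref{contract} give
\[
\eta_l\le\tfrac18\eta_{l+1}+\tfrac14\|e\|_\F+\tau .
\]
Initially $\eta_{L+1}=\|\what\theta-\theta^*\|_\F\le3\sqrt\delta$. Backward induction gives $\eta_l\le3\sqrt\delta$ and $\|x_l-\theta^*\|_\F\le5\sqrt\delta$. Since also $x_l\in\calK$, we indeed have $x_l\in\calD$ throughout. Solving the recursion and using $3^{-L}\le\tau$ gives $\eta_1\le\|e\|_\F/3+3\tau$. Take $u'=y_1-\theta^\circ$ and $e'=x_1-y_1+e$.

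If $e=0$, then $\theta^\circ=\theta^*$ and $|f(x_1)-f(y_1)|\le3\tau$. The second claim follows from Lemma~\ref{lem:mart}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:init}}
In the first block, let $E=(N/m)\sum\chi_tX_t-J$, so that
\[
\widetilde M-M=E\circ M+\frac Nm\sum_t\chi_t\xi_tX_t .
\]
For vectors $x,y$ we have $E\circ xy^\tran=\operatorname{diag}(x)E\operatorname{diag}(y)$. Expanding $M$ in its singular vectors and using \eqref{spec} gives $\|E\circ M\|\lesssim\delta$. Apply the matrix Freedman inequality to $\chi_t\bar\xi_tX_t$, in the filtration that reveals $X_t$ before $\xi_t$. With \eqref{counts} and \eqref{trunc}, this bounds the noise term by $\lesssim(N/m)\sigma\sqrt{m/d_2}\lesssim\delta$. Hence $\|\widetilde M-M\|\lesssim\delta$.

By Wedin's theorem, the leading singular vectors of $\widetilde M$ are within $\lesssim\delta$ in Frobenius norm of $UO_1$ and $VO_2$, for some orthogonal $O_1,O_2$. The rows of $UO_1$ and $VO_2$ lie in the balls onto which we project, so the same bounds hold for $P$ and $Q$. Together with $\|\theta^*\|_\infty\le2\mu\sqrt r\lambda_1$, this proves \eqref{frame}. Also $\|\Pi\calS(\widetilde M)-\theta^*\|_\F\lesssim\delta$, so the first pilot satisfies \eqref{decomp} with $u=0$.

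Taking real parts preserves membership of $\calK$ and increases neither norm. Proposition~\ref{prop:pass} therefore propagates \eqref{decomp} from one pass to the next. After $L$ passes, $\|e\|_\F\le3^{-L}+9\tau/2\le6\tau$. The pilot is then within $\lesssim\tau\sqrt{d_1}$ of $\theta^*$ in $\|\cdot\|_\infty$, so it satisfies \eqref{decomp} with $e=0$.

For the last pass, apply the second part of Proposition~\ref{prop:pass} to each coordinate of $\theta$ and to each entry of $T^\tran A$ and $TB$. The Lipschitz constants of the latter are the column and row norms of $T$. This gives \eqref{pilot}.

Finally, let $F(\theta)=A(P^\tran A)^{-1}$ and $F^*=F(\theta^*)$. Then
\[
\what M-M=(F(\what\theta)-F^*)\what B^\tran+F^*(\what B-B^*)^\tran .
\]
By \eqref{pilot}, $\|F(\what\theta)-F^*\|_{2,\max}\lesssim\tau$ and $\|\what B-B^*\|_{2,\max}\lesssim\tau\sqrt{d_1/d_2}$. Moreover $\|\what B\|_{2,\max}\lesssim d_2^{-1/2}$ and $\|F^*\|_{2,\max}\lesssim d_1^{-1/2}$. Every entry of $\what M-M$ is thus $\lesssim\tau/\sqrt{d_2}=\sigma\sqrt{d_1/n_*}$, which is \eqref{entry}.\qed

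\subsection{Proof of Theorem~\ref{thm:main}}
Put $\what T=\sum_{t\in I_0}v_tX_t$, $S=T-\what T$ and $\beta=\delta s_T+\tau\|T\|_\F$. Then
\begin{equation}\label{split}
\what m_T-m_T=\sum_{t\in I_0}v_t\xi_t+\langle S,\check M-M\rangle,
\end{equation}
and $S$ is determined before the two final passes begin.

\emph{The final passes.} Both passes satisfy \eqref{decomp} with $e=0$. Let $F'=F(A',B')$. Since $M=F^*B^{*\tran}$,
\[
\langle S,F'B''^\tran-M\rangle=\langle SB^*,F'-F^*\rangle+\langle S^\tran F',B''-B^*\rangle .
\]
The map $F$ is holomorphic near $\calD$, with Lipschitz constant $\lesssim1$ on $\calD$. Proposition~\ref{prop:pass} for the first pass bounds the first term by $\lesssim\tau\|SB^*\|_\F\lesssim\tau\|SV\|_\F$. Applied to each entry of $S^\tran F$, it also gives
\[
\|S^\tran F'\|_\F\lesssim\|U^\tran S\|_\F+\tau\|S\|_\F .
\]
Because $F'$ is determined before the second pass, the same proposition bounds the second term by $\lesssim\tau\|S^\tran F'\|_\F$. Thus, with high probability,
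\begin{equation}\label{final}
|\langle S,\check M-M\rangle|\lesssim\tau\big(\|U^\tran S\|_\F+\|SV\|_\F+\tau\|S\|_\F\big).
\end{equation}
We show that each term in parentheses is $\lesssim\beta$.

\emph{The estimated tangent space.} Write $\Delta_B=\what B-B^*$. By \eqref{frame} and \eqref{pilot}, the singular values of $B^*$ and $\what B$ lie in $[1/8,3\kappa]$. Hence $V=B^*K$ and $\what V=\what B\what K$ with $\|K\|,\|\what K\|\le8$. It follows that
\[
\|\what V\|_{2,\max}\lesssim d_2^{-1/2},\qquad \|T\what V\|_\F\lesssim s_T+\tau\|T\|_\F,\qquad
(I-\what V\what V^\tran)V=-(I-\what V\what V^\tran)\Delta_BK .
\]
In particular $\|\what V\what V^\tran-VV^\tran\|\lesssim\delta$. The analogous statements hold for $\what U$. So $\|H\|_\F\lesssim s_T+\tau\|T\|_\F$, and hence $\delta\|H\|_\F\lesssim\beta$. By \eqref{pilot},
\begin{equation}\label{TH}
\|(T-H)V\|_\F\lesssim\|T\Delta_B\|_\F+\|T\what V\|_\F\|\Delta_B\|\lesssim\beta,
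\end{equation}
and likewise $\|U^\tran(T-H)\|_\F\lesssim\beta$. Also,
\[
\|H-\calP(H)\|_\F\lesssim\delta\|H\|_\F,
\]
because $H$ lies in the estimated tangent space, whose projection is within $\lesssim\delta$ of $\calP$. Together these bounds give
\begin{equation}\label{Hs}
\|H-\calP(T)\|_\F\lesssim\beta .
\end{equation}
The projection of $e_ie_j^\tran$ onto the estimated tangent space has norm $\lesssim d_2^{-1/2}$. Therefore $\|H\|_{\max}\lesssim\|H\|_\F/\sqrt{d_2}$.

\emph{The main block.} Each feature in \eqref{mainfeat} has the form $H_{ij}\psi(i,j)$ with $\|\psi(i,j)\|\lesssim a/\sqrt{d_2}$. Here $a=\|H\|_\F$ for the first feature and $a=1$ for the other two. Consequently
\[
\frac N{m_0}s(\phi)\lesssim a\|H\|_\F\Big(\frac{d_1}{m_0}+\sqrt{\frac{d_1}{m_0}}\Big)\lesssim\delta a\|H\|_\F .
\]
Lemma~\ref{lem:thin} yields
\begin{equation}\label{bal}
\Big|\frac{m_0}N\sum v_t^2-\|H\|_\F^2\Big|\lesssim\delta\|H\|_\F^2,\qquad
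\|(\what T-H)\what V\|_\F+\|\what U^\tran(\what T-H)\|_\F\lesssim\delta\|H\|_\F .
\end{equation}
With \eqref{Hs}, the first bound proves the second part of \eqref{expansion}.

The Cauchy--Schwarz inequality within each row, together with \eqref{counts}, gives
\[
\|\what T\Delta_B\|_\F^2\le\frac{2m_0}{d_1}\|\Delta_B\|_{2,\max}^2\sum v_t^2\lesssim\delta^2\|H\|_\F^2,\qquad
\|\what T\|_\F^2\le\frac{2m_0}{d_1}\sum v_t^2\lesssim d_2\|H\|_\F^2 .
\]
Since $V=(\what B-\Delta_B)K$, we obtain
\[
\|(\what T-H)V\|_\F\lesssim\|(\what T-H)\what V\|_\F+\|\what T\Delta_B\|_\F+\|H\|_\F\|\Delta_B\|\lesssim\beta .
\]
With \eqref{TH}, this shows $\|SV\|_\F\lesssim\beta$. The same argument on columns gives $\|U^\tran S\|_\F\lesssim\beta$. Lastly, $\tau\|S\|_\F\lesssim\tau\|T\|_\F+\tau\sqrt{d_2}\|H\|_\F\lesssim\beta$. Substituting into \eqref{final} and \eqref{split} proves the first part of \eqref{expansion}.

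\emph{The normal limit.} Under \eqref{cond}, $\Delta_T=o(s_T)$. Also $L\to\infty$, so $m_0/n_*\to1$. Hence $\sigma^2\sum v_t^2/(\tau s_T)^2\to1$ in probability. Moreover, with high probability,
\[
\max_tv_t^2\lesssim\frac{N^2}{m_0^2d_2}\|H\|_\F^2\lesssim\delta^2\sum v_t^2 .
\]
Together with the sub-Gaussian tails, this gives the conditional Lindeberg condition. Each $v_t$ is determined by $(\calG_{t-1},X_t)$, so the martingale central limit theorem applies to $\sum v_t\xi_t/(\tau s_T)$. The remainder in \eqref{split} is $o_P(\tau s_T)$, and \eqref{clt} follows.\qed

\subsection{Proof of Theorem~\ref{thm:ci}}
The variables $\xi_t^2/\sigma^2-1$ are martingale differences with bounded variance, so their average over $I_0$ tends to zero in probability. By the triangle inequality and \eqref{entry},
\[
\Big|\what\sigma-\Big(|I_0|^{-1}\sum_{t\in I_0}\xi_t^2\Big)^{1/2}\Big|\le\|\what M-M\|_{\max}=o_P(\sigma).
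\]
Thus $\what\sigma/\sigma\to1$ in probability. Both claims now follow from Theorem~\ref{thm:main} and Slutsky's lemma.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}
Put $\Delta=c\tau\calP(T)/s_T$ and
\[
M''=(M+\Delta)V\big(U^\tran(M+\Delta)V\big)^{-1}U^\tran(M+\Delta).
\]
This matrix has rank $r$. Writing it in blocks with respect to $U$, $V$ and their complements shows that $\|M''-M-\Delta\|_\F=O(\tau^2)$. Let $V''$ hold its right singular vectors.

Since $\sum_{i,j}\|e_j^\tran V''\|^2=rd_1$, some entry $(i,j)$ with $e_j^\tran V''\ne0$ satisfies
\[
(M''-M)_{ij}^2\le\|M''-M\|_\F^2\,\|e_j^\tran V''\|^2/(rd_1).
\]
For this entry, define
\[
D=\frac{(M''-M)_{ij}}{\|e_j^\tran V''\|^2}\,e_ie_j^\tran V''V''^\tran,\qquad M'=M''-D .
\]
Then $M'$ has rank $r$, $M'_{ij}=M_{ij}$, and $\|D\|_\F=O(\tau/\sqrt{d_1})$. Hence $\|M'-M-\Delta\|_\F=O(\tau/\sqrt{d_1})$.

The singular values and singular spaces of $M'$ and $M''$ differ from those of $M$ by $O(\tau)=o(d_1^{-1/2})$. This gives the claims about incoherence and singular values. It also gives $\|TV''\|_\F\le s_T+O(\tau\|T\|_\F)=O(s_T)$. Therefore
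\[
\langle T,M'-M\rangle=c\tau s_T+O(\tau^2\|T\|_\F)+O(s_T\|D\|_\F)=(c+o(1))\tau s_T .
\]

Draw the entries independently: at time $t$, choose a uniform entry with probability $\eps_t$, and choose $(i,j)$ otherwise. The variable $\Sigma=\sigma^{-2}\sum_t\langle M'-M,X_t\rangle^2$ has mean $\|M'-M\|_\F^2/\tau^2\to c^2$. Since $\|\Delta\|_{\max}\le c\tau\mu\sqrt{2r/d_2}$, its independent summands are $O(\mu^2rd_1/n_*)=o(1)$. So $\Sigma\to c^2$ in probability.

Given the design, the log likelihood ratio is $\mathcal N(-\Sigma/2,\Sigma)$ under $M$ and $\mathcal N(\Sigma/2,\Sigma)$ under $M'$. The Neyman--Pearson lemma gives the bound on the power.\qed

\appendix
\section{Proof of Lemma~\ref{lem:thin}}\label{app:thin}
By construction, $\|\Gamma(i,j)\|\le1$ and $m_I\|\overline{\Gamma^2}\|\le1$. Let $\pi_t$ be the conditional law of $X_t$. For comparison only, let $\chi_t^*$ be a Bernoulli variable with success probability $\eps_t/(N\pi_t(X_t))$, which is at most one by \eqref{floor}. Given $\calG_{t-1}$, the matrix
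\[
G=\chi_t^*\Gamma(i_t,j_t)-\eps_t\overline\Gamma
\]
has mean zero, norm at most $2$, and $\EE G^2\preceq\eps_t\overline{\Gamma^2}$. Since $e^x\le1+x+2x^2$ on $[-2,2]$, we get $\EE e^{\pm G}\preceq(1+2\eps_t/m_I)I$.

The greedy choice does at least as well as $\chi_t^*$ on every sample path. The Golden--Thompson inequality $\tr e^{A+B}\le\tr(e^Ae^B)$ therefore gives
\[
\EE(\tr\cosh D_t\mid\calG_{t-1})\le\EE\big(\tr\cosh(D_{t-1}+G)\mid\calG_{t-1}\big)\le(1+2\eps_t/m_I)\tr\cosh D_{t-1}.
\]
At the end of the block, $\EE\tr\cosh D\le e^2p$, where $p=O(rd_1)$ is the dimension of $\Gamma$. By Markov's inequality, $\PP(\|D\|>x)\le2pe^{2-x}$. Take $x$ to be a large multiple of $L$ and read off the diagonal blocks of $D$.\qed

\section{Proof of Lemma~\ref{lem:good}}\label{app:good}
Write $E=E_l$. We first show that, with high probability,
\begin{equation}\label{Ebounds}
\|E\|\lesssim\delta\sqrt N,\qquad
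\max_i\Big\|\sum_jE_{ij}\what b_jq_j^\tran\Big\|+\max_j\Big\|\sum_iE_{ij}\what a_ip_i^\tran\Big\|\lesssim\delta .
\end{equation}
A row feature has norm $\lesssim1/d_2$ and is supported on a fraction $1/d_1$ of the entries. Hence $(N/m)s(\phi)\lesssim\sqrt{d_1/m}\lesssim\delta$, and the same bound holds for column features. By Lemma~\ref{lem:thin} and \eqref{spec}, the bounds \eqref{Ebounds} hold when every $w_t$ is replaced by $1$.

Now condition on all the data and on the weights of earlier passes. The variables $w_t-1$ in this block are independent, centered and bounded by $5$. Apply the matrix Freedman inequality to their real and imaginary parts, using \eqref{counts}. This gives
\[
\Big\|\sum_t\chi_t(w_t-1)X_t\Big\|\lesssim\sqrt{\frac m{d_2}},\qquad
\Big\|\sum_{t:\,i_t=i}\chi_t(w_t-1)\what b_{j_t}q_{j_t}^\tran\Big\|\lesssim\frac1{d_2}\sqrt{\frac m{d_1}},
\]
and the analogous bound for columns. Multiplying by $N/m$ proves \eqref{Ebounds}. By \eqref{counts}, we also have $\sum_j|E_{ij}|\le9d_2$ and $\sum_i|E_{ij}|\le9d_1$.

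Take $\theta_k=(A_k,B_k)$ as in \eqref{contract}, and put $F_k=A_k(P^\tran A_k)^{-1}$. On $\calD$,
\[
\|F_1-F_2\|_\F\lesssim\|\theta_1-\theta_2\|_\F,\qquad \|F_1\|_{2,\max}\lesssim d_1^{-1/2}.
\]
To bound the first component of $\calS$, write
\[
\calR(\theta_1)-\calR(\theta_2)=(F_1-F_2)B_2^\tran+F_1(B_1-B_2)^\tran .
\]
Row $i$ of $\big(E\circ(F_1-F_2)B_2^\tran\big)Q$ is row $i$ of $F_1-F_2$ multiplied by $\sum_jE_{ij}b_{2,j}q_j^\tran$, where $b_{2,j}$ are the rows of $B_2$. Since $\|b_{2,j}-\what b_j\|\le2\sqrt{\delta/d_2}$, this multiplier has norm $\lesssim\sqrt\delta$, by \eqref{Ebounds} and the bound on $\sum_j|E_{ij}|$.

For the other term, let $f_k$ and $g_k$ be the columns of $F_1$ and $B_1-B_2$. Then
\[
\Big\|\sum_{k=1}^r\operatorname{diag}(f_k)\,E\operatorname{diag}(g_k)\,Q\Big\|_\F
\le\sum_{k=1}^r\|F_1\|_{\max}\|E\|\,\|g_k\|\,\|Q\|_{2,\max}\lesssim\delta\|\theta_1-\theta_2\|_\F .
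\]

For the second component of $\calS$, put $\widetilde F_k=B_k(A_k^\tran P)^{-1}$ and use instead
\[
\calR(\theta_1)-\calR(\theta_2)=A_2(\widetilde F_1-\widetilde F_2)^\tran+(A_1-A_2)\widetilde F_1^\tran .
\]
The same two estimates apply with rows and columns exchanged. The left side of \eqref{contract} is therefore $\lesssim\sqrt\delta\,\|\theta_1-\theta_2\|_\F$, and the factor is at most $1/8$ when $C_0$ is large.\qed

\section{Sampling without Repetition}\label{app:exempt}
Suppose that \eqref{floor} is required only outside a set $\mathcal B_t$ of entries, which the analyst can compute from the observations before time $t$. Assume that $\mathcal B_t$ contains at most a fraction $\gamma$ of each row and each column. The set of previously observed entries is the main example. In \eqref{thin}, replace $\overline\Gamma$ by $N^{-1}\sum_{(i,j)\notin\mathcal B_t}\Gamma(i,j)$. Then Theorems \ref{thm:main}, \ref{thm:ci} and \ref{thm:init} hold with $\delta$ replaced by $\max\{\delta,\sqrt\gamma\}$.

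To see this, set $\chi_t^*=0$ on $\mathcal B_t$ in Appendix~\ref{app:thin}. The argument there is unchanged. After multiplication by $N/m_I$, the bound in Lemma~\ref{lem:thin} gains the term $\max_t\|\sum_{\mathcal B_t}\phi(i,j)\|$. We bound this term for each feature.
\begin{itemize}
\item For $e_ie_j^\tran$, $e_ie_i^\tran$ and $e_je_j^\tran$, it is at most $\gamma\sqrt N$, $\gamma d_2$ and $\gamma d_1$, respectively.
\item For the row and column features of a pass, it is $\lesssim\gamma$.
\item For the two vector features in \eqref{mainfeat}, it is $\lesssim\sqrt\gamma\|H\|_\F$, by the Cauchy--Schwarz inequality within rows or columns.
\item For $H_{ij}^2$, write $H=\what UG_1^\tran+G_2\what V^\tran$ with $\|G_1\|_\F^2+\|G_2\|_\F^2=\|H\|_\F^2$. The row bounds on $\what U$ and $\what V$ give $\sum_{\mathcal B_t}H_{ij}^2\lesssim\gamma\|H\|_\F^2$.
\end{itemize}
Hence \eqref{counts}, \eqref{spec}, \eqref{bal} and \eqref{Ebounds} hold with the enlarged $\delta$. These are the only consequences of \eqref{floor} used in the proofs of the three theorems.

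\end{document}
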